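\documentclass[12pt,reqno]{amsart}
\usepackage{mathtools,amssymb,cite}
\usepackage[hmarginratio={1:1},scale=0.8]{geometry}
\numberwithin{equation}{section}

\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\supt}{supp}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}
\newcommand{\ko}{\mathcal K_o^n}
\newcommand{\rn}{\mathbb R^n}
\newcommand{\sn}{{S^{n-1}}}
\newcommand{\eps}{\varepsilon}

\newtheorem*{problem}{Problem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}

\title{The $L_p$ Aleksandrov problem for negative $p$ without symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the $L_p$ Aleksandrov problem in $\rn$ for all $p<0$, with no symmetry assumption. A measure that is not concentrated on a closed hemisphere has a solution unless it accumulates too quickly near a subspace, and so does every measure weakly close to it. The problem is therefore solvable on an open and dense set of measures. On the other hand, for $n\geq3$ there are positive real analytic densities with no solution. In particular, all smooth positive densities admit a solution if and only if $n=2$.
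\end{abstract}

\maketitle

\section{Introduction}

The Aleksandrov problem asks which measures on the sphere are integral curvatures of convex bodies. Let $\ko$ be the class of convex bodies in $\rn$, $n\ge2$, having the origin as an interior point. The integral curvature $J(K,\omega)$ of $K\in\ko$ is the area of the set of outer unit normals at those boundary points whose directions lie in $\omega\subset\sn$. Aleksandrov \cite{Al} characterized these measures, and Oliker \cite{Ol} and Bertrand \cite{Be} later recovered his theorem through optimal transport.

Since Lutwak \cite{Lu} introduced the $L_p$ Minkowski problem, the $L_p$ versions of such questions have been central in convex geometry; see \cite{CW,BBCY} and the survey \cite{HYZ}. Building on their work on dual curvature measures \cite{HLYZ}, Huang, Lutwak, Yang \& Zhang \cite{HLYZ2} found the $L_p$ version of the integral curvature. It is given by
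\[
dJ_p(K,\cdot)=\rho_K^p\,dJ(K,\cdot),
\]
where $\rho_K$ is the radial function. They posed the following problem.

\begin{problem}[The $L_p$ Aleksandrov problem]
For $p\in\mathbb R$, characterize the finite Borel measures $\mu$ on $\sn$ that equal $J_p(K,\cdot)$ for some $K\in\ko$.
\end{problem}

If $\mu$ has a density $f$, then $h=1/\rho_K$ is a positive weak solution of
\begin{equation}\label{pde}
h^{1-p}(|\nabla h|^2+h^2)^{-\frac n2}\det(\nabla^2h+hI)=f .
\end{equation}
Conversely, for $f>0$ each positive $C^2$ solution of \eqref{pde} comes from such a body.

The purpose of this paper is to treat $p<0$ for measures that have no symmetry. We first recall what is known. It is always necessary that $\mu$ not be concentrated on a closed hemisphere. We call this the \emph{hemisphere condition}.

\begin{theorem}[\cite{HLYZ2}]\label{old1}
For $p>0$ the hemisphere condition is sufficient. For $p<0$, every non-zero even finite Borel measure that vanishes on all great subspheres is an $L_p$ integral curvature.
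\end{theorem}

Zhao \cite{Zh} solved the problem for even discrete measures when $-1<p<0$, and Mui \cite{Mui} removed the discreteness.

\begin{theorem}[\cite{Zh,Mui}]\label{old2}
For $-1<p<0$, the hemisphere condition is sufficient for even measures.
\end{theorem}

Mui also gave a sufficient concentration condition for even measures when $p\le-1$. Theorem \ref{old1} was carried over to the Gauss image problem in \cite{WWX}. Densities invariant under a group with no non-zero fixed vector can be treated through the weighted dual Minkowski problem \cite{BMZ}. The results for $p<0$ come from optimizing a functional over symmetric bodies. Without symmetry that functional is unbounded. It is natural to ask whether the hemisphere condition is still sufficient, at least for $-1<p<0$ or for smooth positive densities. We show that it is sufficient for most measures, but that both questions have a negative answer.

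Call a subspace $L$ of dimension $k\in\{1,\dots,n-1\}$ \emph{heavy} for $\mu$ if, for every unit vector $w\in L$ and every $\eta>0$,
\begin{equation}\label{heavy}
\lim_{\eps\to0^+}\eps^{-k}\,\mu\{u\in\sn:\ \dist(u,L)\le\eps,\ u\cdot w\ge-\eta\}=\infty .
\end{equation}
Thus $L$ is not heavy if its $\eps$-neighborhood has measure $O(\eps^k)$. By compactness, it is also not heavy if $L\cap\supt\mu$ lies in an open hemisphere.

\begin{theorem}\label{exist}
Let $p<0$. Suppose the finite Borel measure $\mu$ satisfies the hemisphere condition and has no heavy subspace. Then $\mu=J_p(K,\cdot)$ for some $K\in\ko$. The same is true of every measure in some weak neighborhood of $\mu$.
\end{theorem}

\begin{corollary}\label{generic}
Let $p<0$.
\begin{enumerate}
\item The $L_p$ integral curvatures contain a weakly open and dense subset of the finite Borel measures on $\sn$.
\item If $n=2$, a measure with bounded density is an $L_p$ integral curvature if and only if it satisfies the hemisphere condition.
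\end{enumerate}
\end{corollary}

For discrete measures we can allow heavy subspaces. As in \cite{BHZ,Zhu}, a subspace $L\neq\{o\}$ is \emph{essential} if it is positively spanned by $L\cap\supt\mu$.

\begin{theorem}\label{discrete}
Let $p<0$, and let $\mu$ have finite support and satisfy the hemisphere condition. If every essential proper subspace has dimension greater than $|p|$, then $\mu=J_p(P,\cdot)$ for a polytope $P\in\ko$. In particular, for $-1<p<0$ the hemisphere condition is necessary and sufficient for discrete measures.
\end{theorem}

For a positive continuous density, the heavy subspaces are those of dimension greater than $n/2$. They exist exactly when $n\geq3$, and then solvability can fail.

\begin{theorem}\label{nonexist}
Let $n\ge3$ and $p_0<0$. There is a positive real analytic function $f$ on $\sn$ that is not the density of $J_p(K,\cdot)$ for any $K\in\ko$ and any $p\in[p_0,0)$. The same is true of every function in a $C^1$ neighborhood of $f$.
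\end{theorem}

An explicit $f$ is given in \eqref{example}. Thus evenness cannot be dropped from Theorem \ref{old1} or Theorem \ref{old2}. Together with Corollary \ref{generic} and the case $p>0$, this settles when the smooth problem is always solvable.

\begin{corollary}
Let $p\neq0$. The $L_p$ Aleksandrov problem in $\rn$ is solvable for every smooth positive density if and only if $p>0$ or $n=2$.
\end{corollary}

In the plane, a single heavy line can already be an obstruction, and the exponent in \eqref{heavy} is optimal.

\begin{theorem}\label{plane}
Let $n=2$, $-1\le p<0$ and $0<\tau<1$. There is a measure $\mu$ that satisfies the hemisphere condition but is not an $L_p$ integral curvature. It has only one heavy line $L$, and $\mu\{u:\dist(u,L)\le\eps\}=O(\eps^{1-\tau})$.
\end{theorem}

We do not obtain a necessary and sufficient condition for an arbitrary individual measure. The hypothesis of Theorem \ref{exist} is not necessary, as spherical Lebesgue measure shows for $n\ge3$.

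Our existence proof uses the functional of \cite{HLYZ2,Zh}, but looks for a saddle point. The minimax level bounds the diameter of the solution, and the absence of heavy subspaces keeps the origin away from its boundary. The discrete step is close in spirit to the work of Zhu \cite{Zhu} and Shan \cite{Sh} on the discrete $L_p$ Minkowski problem, and of Monahan \cite{Mo} on the discrete dual Minkowski problem. For densities bounded between positive constants, Corollary \ref{generic}(2) is the counterpart of the theorem of Chen \& Li \cite{CL} on the planar dual Minkowski problem. The threshold $n/2$ is familiar from Caffarelli's bound on the degeneracy of solutions of Monge--Amp\`ere equations \cite{Ca}. The proof of Theorem \ref{nonexist} tests the equation against a vector field, as do the obstructions in \cite{KW,CW,DLL}. Here there is no exact identity with a sign. Its role is played by a gradient estimate that holds only for $n\geq 3$ (Lemma \ref{gradient}).

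\section{Preliminaries}

We first collect standard facts, and then normalize the problem.

\subsection{Convex bodies and a minimax principle}
Our reference for convex bodies is Schneider \cite{Sc}. We write $B$ for the unit ball, $V$ for volume, $S$ for surface area and $\omega_n=V(B)$. The rotation invariant probability measure on $\sn$ is $\lambda$. If $E$ is a measurable cone with apex $o$, then
\begin{equation}\label{cone}
V(E\cap rB)=\omega_nr^n\lambda(E\cap\sn).
\end{equation}

The support function $h_K(y)=\max_{x\in K}x\cdot y$ of a compact convex set is differentiable at almost every $y\in\rn$. Its gradient $x_K(y)$ is then the unique point of $K$ at which the maximum is attained. When $x_K(y)\ne o$, put $u_K(y)=x_K(y)/|x_K(y)|$. Both maps are homogeneous of degree $0$. If $K_j\to K$ in the Hausdorff metric, then $x_{K_j}\to x_K$ almost everywhere.

For $K\in\ko$ we have $\rho_K(u)=\max\{r:ru\in K\}$ and $|x_K|=\rho_K(u_K)$. We write $R_K=\max_{\sn}\rho_K=\max_{\sn}h_K$.

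Surface area is monotone under inclusion of convex bodies. By John's theorem, every convex body $M$ satisfies $z+E\subset M\subset z+nE$ for some point $z$ and some ellipsoid $E$ centered at $o$.

We use the following form of the general minimax principle \cite[Theorem 2.8]{Wi}.

\begin{lemma}\label{willem}
Let $\Psi\in C^1(\mathbb R^N)$, let $D\subset\rn$ be a closed ball, and let $\gamma_0:D\to\mathbb R^N$ be continuous. Put $c=\sup_\gamma\min_D\Psi\circ\gamma$, where $\gamma:D\to\mathbb R^N$ ranges over the continuous maps equal to $\gamma_0$ on $\partial D$. If $c<\min_{\partial D}\Psi\circ\gamma_0$, then there is a sequence $t^l$ with $\Psi(t^l)\to c$ and $\nabla\Psi(t^l)\to0$.
\end{lemma}

\subsection{The normalized $L_p$ Aleksandrov problem}
From now on $q=-p>0$. For $K\in\ko$, the probability measure $\nu_K=J(K,\cdot)/(n\omega_n)$ is the image of $\lambda$ under $u_K$. In particular, it depends weakly continuously on $K$. It charges every open hemisphere $\{u\cdot\xi>0\}$, since $x_K(v)\cdot\xi>0$ for $v$ near $\xi$. This is why the hemisphere condition is necessary.

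Since $J_p(cK,\cdot)=c^pJ_p(K,\cdot)$, multiplying $\mu$ by a positive constant does not affect solvability. We say that $K\in\ko$ is a \emph{solution} for a probability measure $\mu$ if
\begin{equation}\label{eq}
d\nu_K=\rho_K^q\,d\mu .
\end{equation}
A solution has $R_K\ge1$. For every Borel set $A\subset\sn$ and $s>0$, it satisfies
\begin{equation}\label{basic}
\lambda\{v:\ u_K(v)\in A,\ |x_K(v)|\le s\}\le s^q\mu(A).
\end{equation}

For a probability measure $\mu$, put
\[
\kappa(\mu)=\min_{\xi\in\sn}\int(u\cdot\xi)_+\,d\mu(u).
\]
This is a weakly continuous function of $\mu$, and the hemisphere condition says that $\kappa(\mu)>0$. With $a=\kappa(\mu)/2$, we have
\begin{equation}\label{cap}
\mu\{u:u\cdot\xi\ge a\}\ge a\qquad\text{for all }\xi\in\sn .
\end{equation}

\section{Minimax problem}\label{sec3}

In this section and the next, $\mu=\sum_{i=1}^N\mu_i\delta_{u_i}$ is a probability measure with distinct atoms $u_i$, masses $\mu_i>0$, and $a=\kappa(\mu)/2>0$. For $t\in\mathbb R^N$, let
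\[
P_t=\conv\{e^{t_1}u_1,\dots,e^{t_N}u_N\}\in\ko,\qquad h_t(v)=h_{P_t}(v)=\max_ie^{t_i}u_i\cdot v .
\]
Define
\[
G(t)=\frac1q\log\sum_i\mu_ie^{qt_i},\qquad \Phi(t)=G(t)-\int\log h_t\,d\lambda,
\]
\[
\alpha_i(t)=\lambda\{v:h_t(v)=e^{t_i}u_i\cdot v\},\qquad \beta_i(t)=\mu_ie^{q(t_i-G(t))}.
\]
For almost every $v$, only one index attains the maximum in $h_t(v)$. Also, $\log h_t(v)$ is Lipschitz in $t$, uniformly in $v$. By dominated convergence, $\Phi$ is $C^1$ and $\partial_i\Phi=\beta_i-\alpha_i$. The functions $\Phi$, $\alpha_i$, $\beta_i$ do not change if the same constant is added to all $t_i$.

\begin{lemma}\label{critical}
If $\nabla\Phi(t)=0$ and $G(t)=0$, then $P_t$ is a solution for $\mu$.
\end{lemma}

\begin{proof}
We have $\alpha_i(t)=\mu_ie^{qt_i}>0$. Hence each $e^{t_i}u_i$ is a vertex of $P_t$, so $\rho_{P_t}(u_i)=e^{t_i}$. As $\nu_{P_t}=\sum_i\alpha_i(t)\delta_{u_i}$, this is \eqref{eq}.
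\end{proof}

The next lemma provides the saddle structure. Put
\[
b(t)=\sum_i\beta_i(t)u_i,\qquad \gamma_0(x)=\big(\min\{x\cdot u_i,\,a|x|\}\big)_{i=1}^N\quad(x\in\rn).
\]

\begin{lemma}\label{link}
\begin{enumerate}
\item $\Phi$ is bounded above on the set $\{t:b(t)=o\}$.
\item There is $c>0$ such that $\Phi(\gamma_0(x))\ge c|x|+\frac1q\log a$ for all $x\in\rn$.
\item $x\cdot b(\gamma_0(x))>0$ whenever $|x|$ is large enough.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $b(t)=o$, and assume $G(t)=0$. Then $e^{t_i}\ge\beta_i^{1/q}$ for all $i$. Choose $j$ with $\beta_j\ge1/N$. For $v\in\sn$,
\[
\sum_i\beta_i(u_i\cdot v)_+=\frac12\sum_i\beta_i|u_i\cdot v|\ge\frac{|u_j\cdot v|}{2N}.
\]
So for some $i$, both $\beta_i$ and $(u_i\cdot v)_+$ are at least $|u_j\cdot v|/(2N^2)$. Hence
\[
h_t(v)\ge\big(|u_j\cdot v|/(2N^2)\big)^{1+1/q}.
\]
The logarithm of the right side is integrable, and its integral does not depend on $j$.

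(2) Write $x=r\xi$ with $|\xi|=1$, $r\geq0$, and let $t=\gamma_0(x)$. By \eqref{cap}, $G(t)\ge ar+\frac1q\log a$. Clearly $h_t\le e^{ar}$ on $\sn$. If $|v+\xi|\le a/2$, then every $u_i$ with $u_i\cdot v>0$ has $u_i\cdot\xi<a/2$, and so $h_t(v)\le e^{ar/2}$. The claim follows with $c=\frac a2\lambda\{v:|v+\xi|\le a/2\}$.

(3) If $u_i\cdot\xi<0$, then $t_i\le0$. By \eqref{cap}, we get $\sum_i\mu_ie^{qt_i}u_i\cdot\xi\ge a^2e^{qar}-1$.
\end{proof}

To prevent vertices from disappearing, we add a barrier term. For $0<\eps<1/(2N)$, let
\[
\Phi_\eps(t)=\Phi(t)+\eps\sum_i\big(t_i-G(t)\big).
\]
This function is also unchanged when a constant is added to all $t_i$, and
\begin{equation}\label{grad}
\partial_i\Phi_\eps=(1-N\eps)\beta_i+\eps-\alpha_i .
\end{equation}

\begin{lemma}\label{PS}
For each sufficiently small $\eps$, there are a number $c_\eps$ and a sequence $t^l$ such that $\Phi_\eps(t^l)\to c_\eps$ and $\nabla\Phi_\eps(t^l)\to0$. Moreover, $\liminf_{\eps\to0}c_\eps\ge\frac1q\log a$.
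\end{lemma}

\begin{proof}
Let $M$ be an upper bound for $\Phi$ on $\{b=o\}$. By Lemma \ref{link}, there is a ball $D$ centered at $o$ such that $\Phi(\gamma_0(x))\ge M+3$ and $x\cdot b(\gamma_0(x))>0$ on $\partial D$.

Since $t_i-G(t)\le\frac1q\log(1/\mu_i)$, we have $\Phi_\eps\le M+1$ on $\{b=o\}$ for small $\eps$. Also $\Phi_\eps\to\Phi$ uniformly on $\gamma_0(D)$, so $\Phi_\eps\ge M+2$ on $\gamma_0(\partial D)$ for small $\eps$.

If $\gamma$ is continuous on $D$ and equals $\gamma_0$ on $\partial D$, then $b\circ\gamma$ has a zero by Brouwer's theorem. Thus the minimax value $c_\eps$ of $\Phi_\eps$ is at most $M+1$, and Lemma \ref{willem} applies. Finally, $c_\eps\ge\min_D\Phi_\eps\circ\gamma_0$, and the last assertion follows from Lemma \ref{link}(2).
\end{proof}

\section{Solving the minimax problem}

Call a sequence $t^l$ \emph{degenerate} if $\max_it_i^l=0$ for all $l$, each $e^{t_i^l}$ converges, and the set $I=\{i:e^{t_i^l}\to0\}$ is non-empty. Every unbounded sequence with $\max_it^l_i=0$ has a degenerate subsequence. For a degenerate sequence put
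\[
s_l=\max_{i\in I}e^{t_i^l},\qquad A_l=\sum_{i\in I}\alpha_i(t^l).
\]
Since $\min_i\mu_i\le e^{qG(t^l)}\le1$, we have
\begin{equation}\label{beta}
(\min_i\mu_i)\,s_l^q\le\sum_{i\in I}\beta_i(t^l)\le s_l^q/\min_i\mu_i .
\end{equation}

\begin{lemma}\label{dich}
There is $c_0>0$, depending only on $u_1,\dots,u_N$, such that each degenerate sequence has one of the following properties:
\begin{enumerate}
\item $A_l\ge c_0$ for all $l$;
\item $A_l=0$ for all large $l$;
\item $A_l=O(s_l^{\dim L})$ for some essential proper subspace $L$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose $o\notin\conv\{u_i:i\notin I\}$. Then $\{v:u_i\cdot v<0\text{ for all }i\notin I\}$ is open and non-empty. On this set only indices in $I$ can attain $h_{t^l}(v)>0$. There are finitely many possible sets $I$, so (1) holds with a uniform $c_0$.

Otherwise some of the $u_i$, $i\notin I$, have a vanishing linear combination with positive coefficients. These vectors positively span their linear span $L$, which is therefore essential. Writing $v|L$ for the orthogonal projection, we get $h_{t^l}(v)\ge c\,\big|v|L\big|$ with $c>0$ independent of $l$. Hence
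\[
A_l\le\lambda\{v:h_{t^l}(v)\le s_l\}\le\lambda\{v:\big|v|L\big|\le s_l/c\}.
\]
This gives (2) if $L=\rn$, and (3) otherwise.
\end{proof}

The following lemma solves the minimax problem. The bound in it depends on $\mu$ only through $\kappa(\mu)$, which will allow us to pass to general measures.

\begin{lemma}\label{poly}
Suppose every essential proper subspace has dimension greater than $q$. Then there is a polytope $P$ that is a solution for $\mu$ and satisfies
\[
q\int\log h_P\,d\lambda\le\log\frac2{\kappa(\mu)} .
\]
\end{lemma}

\begin{proof}
Fix a small $\eps<c_0/N$, and normalize the sequence in Lemma \ref{PS} by $\max_it_i^l=0$. Along a degenerate subsequence, \eqref{grad} and \eqref{beta} would give $A_l\to|I|\eps\in(0,c_0)$, contrary to Lemma \ref{dich}. So the sequence is bounded, and $\Phi_\eps$ has a critical point at level $c_\eps$.

Now let $\eps_l\to0$, and let $t^l$ be such critical points of $\Phi_{\eps_l}$, with $\max_it_i^l=0$. Along a degenerate subsequence we would have
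\[
A_l=(1-N\eps_l)\sum_{i\in I}\beta_i(t^l)+|I|\eps_l .
\]
By \eqref{beta}, $A_l\to0$ and $A_l\ge\frac12(\min_i\mu_i)s_l^q$. This excludes all three cases of Lemma \ref{dich}, because $\dim L>q$ in the third.

Hence a subsequence converges to a point $t$ with $\nabla\Phi(t)=0$ and $\Phi(t)\ge\frac1q\log a$. Add a constant to the $t_i$ so that $G(t)=0$, and apply Lemma \ref{critical}.
\end{proof}

Theorem \ref{discrete} follows at once.

\section{From polytopes to general measures}

For $K\in\ko$ and $t>0$, consider the convex body
\[
M_t=\{y\in B:h_K(y)\le t\}.
\]
We have $B\cap\{h_K=t\}\subset\partial M_t$, and $h_K\le R_K$ on $B$. So for Borel functions $\phi\ge0$, the coarea formula gives
\begin{equation}\label{coarea}
\int_B\phi(h_K)\,|x_K|\,dy\le\int_0^{R_K}\phi(t)S(M_t)\,dt .
\end{equation}

\begin{lemma}\label{diam}
If $K$ is a solution for some probability measure, then
\begin{equation}\label{vol}
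V(M_t)\le(n+1)\omega_n\,t^{\frac q{1+q}}\qquad(t>0).
\end{equation}
Moreover, with $C$ depending only on $n$,
\begin{equation}\label{R}
q\log R_K\le C\Big(1+q+\Big(q\int\log h_K\,d\lambda\Big)_+\Big).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{cone} and \eqref{basic}, the part of $M_t$ where $|x_K|\le s$ has volume at most $\omega_ns^q$. By \eqref{coarea}, the rest has volume at most
\[
\frac1s\int_{M_t}|x_K|\,dy\le\frac{n\omega_nt}s .
\]
Taking $s=t^{1/(1+q)}$ gives \eqref{vol}. It follows that
\[
\int_B(\log h_K)_-\,dy=\int_0^1V(M_t)\frac{dt}t\le(n+1)\omega_n\frac{1+q}q .
\]
Choose $\xi\in\sn$ with $R_K\xi\in K$. Then $h_K\ge R_K/2$ on $\{y\in B:y\cdot\xi\ge1/2\}$. With $c$ the volume of this set,
\[
c\log\frac{R_K}2\le\int_B(\log h_K)_+\,dy\le\omega_n\int\log h_K\,d\lambda+\int_B(\log h_K)_-\,dy .
\]
This proves \eqref{R}.
\end{proof}

The next lemma shows that bounded solutions can degenerate only along a heavy subspace.

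\begin{lemma}\label{nondeg}
Let $\mu_j\to\mu$ weakly be probability measures, and let $K_j$ be a solution for $\mu_j$. Suppose $K_j$ converges to a compact convex set $K$ that does not contain $o$ in its interior. Then $\mu$ has a heavy subspace.
\end{lemma}

\begin{proof}
We first pass to the limit in \eqref{basic}, using $x_{K_j}\to x_K$ and Fatou's lemma. With $A=\sn$ we get $\lambda\{x_K=o\}\le s^q$ for every $s>0$. So $x_K\ne o$ almost everywhere. Next let $A$ be closed. Apply \eqref{basic} to a closed neighborhood $A'$ of $A$, use $\limsup\mu_j(A')\le\mu(A')$, and let $A'$ shrink to $A$. This gives
\begin{equation}\label{limit}
\lambda\{v:\ u_K(v)\in A,\ |x_K(v)|<s\}\le s^q\mu(A).
\end{equation}

Since $o$ is a boundary point of $K$, the convex cone $\mathcal N=\{y:h_K(y)=0\}$ is not $\{o\}$. It has empty interior, because $x_K=o$ at its interior points. Therefore $L=(\Span\mathcal N)^\perp$ has dimension $k\in\{1,\dots,n-1\}$. We show that $L$ is heavy.

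Write $x''$ for the projection of $x$ onto $L^\perp$. Choose a unit vector $z_0$ and $\sigma\in(0,1)$ with $z_0+(2\sigma B\cap L^\perp)\subset\mathcal N$. Let $Z=\{z\in L^\perp:|z-z_0|<\sigma\}$. Then
\begin{equation}\label{pointed}
x\cdot z\le-\sigma|x''|\qquad(x\in K,\ z\in Z).
\end{equation}
Fix a unit vector $w_0\in L$ and $\eta\in(0,1)$. Put
\[
W=\{w\in L:|w-w_0|<\eta\},\qquad m(\eps)=\mu\{u:|u''|\le\eps,\ u\cdot w_0\ge-\eta\}.
\]
We must show that $m(\eps)/\eps^k\to\infty$.

Let $\delta$ run through an arbitrary sequence in $(0,1)$ tending to $0$. For almost every $(z,w)\in Z\times W$, the points $x_\delta=x_K(z+\delta w)$ and $u_\delta=u_K(z+\delta w)$ are defined for all these $\delta$. Let $F=K\cap L$, which contains $o$. Since $h_K(z+\delta w)\ge\delta h_F(w)$, \eqref{pointed} gives
\begin{equation}\label{key}
\sigma|x_\delta''|\le-x_\delta\cdot z\le\delta\big(x_\delta\cdot w-h_F(w)\big).
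\end{equation}
In particular $x_\delta\cdot w\ge h_F(w)\ge0$, and
\[
u_\delta\cdot w_0\ge-\eta,\qquad |u_\delta''|\le2\delta/\sigma .
\]
By \eqref{key}, every accumulation point of $x_\delta$ lies in $F$. Hence $x_\delta\cdot w\to h_F(w)$. Using \eqref{key} again, we get $|x_\delta''|=o(\delta)$ for almost every $(z,w)$.

The map $(z,w)\mapsto z+\delta w$ has Jacobian $\delta^k$ and sends $Z\times W$ into $4B$. So \eqref{cone} and \eqref{limit} give, for all $s,\eps>0$,
\begin{equation}\label{count}
\delta^k\,V\{(z,w)\in Z\times W:\ |x_\delta|<s,\ |u_\delta''|\le\eps\}\le4^n\omega_ns^qm(\eps).
\end{equation}

Suppose first that $h_F>0$ on a non-empty open set $W_1\subset W$. On $Z\times W_1$ we have $|x_\delta|\ge h_F(w)/2$, and so $|u_\delta''|=o(\delta)$. Fix $s>\max_{x\in K}|x|$. For any $\theta>0$, take $\eps=\theta\delta$ in \eqref{count}. Fatou's lemma gives $\liminf m(\theta\delta)/\delta^k\ge c$, where $c>0$ depends neither on $\theta$ nor on the sequence. Thus $\liminf_{\eps\to0}m(\eps)/\eps^k\ge c\,\theta^{-k}$. Now let $\theta\to0$.

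Otherwise $h_F=0$ on $W$. An accumulation point $x\in F$ of $x_\delta$ then satisfies $x\cdot w=0$, and $x\cdot\tilde w\le0$ for all $\tilde w\in W$. As $W$ is open in $L$, this forces $x=o$. So $x_\delta\to o$. For any $s>0$, take $\eps=2\delta/\sigma$ in \eqref{count}. We obtain $\liminf_{\eps\to0}m(\eps)/\eps^k\ge c\,s^{-q}$, with $c>0$ independent of $s$. Now let $s\to0$.
\end{proof}

Say that a discrete measure is in \emph{general position} if any $n$ or fewer of its atoms are linearly independent. Such measures are weakly dense. They have no essential proper subspace. They also have no heavy subspace, since the atoms in a proper subspace lie in an open hemisphere.

\begin{proof}[Proof of Theorem \ref{exist}]
It suffices to consider probability measures. Let $U_0=\{\mu':\kappa(\mu')>\kappa(\mu)/2\}$. By Lemma \ref{poly} and \eqref{R}, there is $R$ such that each discrete measure in $U_0$ in general position has a solution contained in $RB$.

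We claim that there are $r>0$ and an open neighborhood $U\subset U_0$ of $\mu$ such that every solution $K\subset RB$, for any measure in $U$, contains $rB$. If not, there are $\mu_j\to\mu$ and solutions $K_j\subset RB$ with $\min_{\sn}h_{K_j}\to0$. Blaschke's selection theorem and Lemma \ref{nondeg} then produce a heavy subspace for $\mu$, a contradiction.

Let $\mu'\in U$. Choose discrete measures $\mu_j\in U$ in general position with $\mu_j\to\mu'$. They have solutions $P_j$ with $rB\subset P_j\subset RB$. Along a subsequence, $P_j\to K\in\ko$. Then $\rho_{P_j}\to\rho_K$ uniformly and $\nu_{P_j}\to\nu_K$ weakly. Hence $K$ is a solution for $\mu'$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{generic}]
The discrete measures in general position that satisfy the hemisphere condition are weakly dense. Theorem \ref{exist} applies to each of them, which gives (1). For (2), if $n=2$ and the density is bounded, then the $\eps$-neighborhood of every line has measure $O(\eps)$.
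\end{proof}

\section{Measures with no solution}

\subsection{Smooth densities in dimensions $n\ge3$}
The assumption on the dimension enters through the following estimate.

\begin{lemma}\label{gradient}
Let $n\ge3$, and let $K$ be a solution for some probability measure. If $\nu_K\le\Lambda\lambda$ for a constant $\Lambda\geq1$, then
\[
q\int\frac{|x_K|}{h_K}\,d\lambda\le C\big(q\log R_K+(1+q)(1+\log\Lambda)\big),
\]
where $C$ depends only on $n$.
\end{lemma}

\begin{proof}
Fix $t>0$, and take $z+E\subset M_t\subset z+nE$ as in John's theorem. Let $b_1\le\dots\le b_n\le1$ be the semi-axes of $E$. Use the principal axes of $E$ as coordinate axes, and write $y=(y_1,y')$. Then
\[
S(M_t)\le Cb_2\cdots b_n\le Cb_2,\qquad \omega_nb_1^n\le V(M_t).
\]
We claim that
\begin{equation}\label{axes}
b_2^{2n-2}\le C\Lambda\,b_1^{n-2}.
\end{equation}
This is clear if $(2n+1)b_1>1/4$. Otherwise the cylinder
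\[
\Omega=\{y:\ 2nb_1<y_1-z_1/2<(2n+1)b_1,\ |y'-z'/2|<b_2/4\}
\]
lies in $B$. Since $o\in M_t$, we have $(z+E)/2\subset M_t$. The width of $M_t$ in the first coordinate is at most $2nb_1$, so $\Omega$ is disjoint from $M_t$. Thus $h_K>t$ on $\Omega$.

Let $y\in\Omega$ be a point of differentiability, and put $u=u_K(y)$. By convexity, $u\cdot(\bar y-y)<0$ for all $\bar y\in M_t$. If $u'\neq0$, take $\bar y=z/2+(0,\frac{b_2}2u'/|u'|)$. This gives
\[
\frac{b_2}2|u'|<u\cdot(y-z/2)\le(2n+1)b_1+\frac{b_2}4|u'| .
\]
So $|u'|\le(8n+4)b_1/b_2$. By \eqref{cone},
\[
\omega_{n-1}b_1(b_2/4)^{n-1}=V(\Omega)\le\omega_n\nu_K\{u:|u'|\le(8n+4)b_1/b_2\}\le C\Lambda(b_1/b_2)^{n-1},
\]
which is \eqref{axes}.

Combining \eqref{axes} with \eqref{vol}, we get
\[
S(M_t)\le C\min\big\{1,(\Lambda t^\zeta)^{\frac1{2n-2}}\big\},\qquad \zeta=\frac{(n-2)q}{n(1+q)}>0 .
\]
Now use polar coordinates and \eqref{coarea}, and split the integral at $t=\Lambda^{-1/\zeta}\le1\le R_K$:
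\[
\frac{n\omega_n}{n-1}\int\frac{|x_K|}{h_K}\,d\lambda=\int_B\frac{|x_K|}{h_K}\,dy\le\int_0^{R_K}S(M_t)\frac{dt}t\le C\Big(\log R_K+\frac{1+\log\Lambda}\zeta\Big).
\]
Since $q/\zeta\le3(1+q)$, the lemma follows.
\end{proof}

Below, $\nabla$ and $\Delta$ are taken on $\sn$. Fix $\xi\in\sn$ and let $d(u)=|u-\xi|$. If $\theta$ is the angle between $u$ and $\xi$, then $d=2\sin(\theta/2)$. Hence, for $n\ge3$ and $u\ne\xi$,
\begin{equation}\label{d}
|\nabla d|^2=1-\frac{d^2}4,\qquad \Delta d=\frac{n-2}d-\frac{2n-3}4d\ \ge\ \frac1d-n .
\end{equation}
The next lemma is a necessary condition for solvability.

\begin{lemma}\label{necessary}
Let $n\ge3$ and $p_0<0$. There are $C_0,C_1>0$, depending only on $n$ and $p_0$, with the following property. Suppose a positive $f\in C^1(\sn)$ is the density of an $L_p$ integral curvature for some $p\in[p_0,0)$. Put
\[
g=\log\frac{\max f}f,\qquad Q=\frac1d-\nabla d\cdot\nabla g-C_0\,g .
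\]
Then
\begin{equation}\label{nec}
\inf_{0<d\le\sqrt3}Q\le C_1\Big(\log(2+\|\nabla g\|_\infty)+\sup Q_-\Big).
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $\int f\,d\lambda=1$ and that $K$ is a solution for $f\lambda$. Write $\nu=\nu_K$, $\rho=\rho_K$ and $\Gamma=2+\|\nabla g\|_\infty$. The density $w=\rho^qf$ of $\nu$ is Lipschitz. Since $g\le1$ on a cap of radius $1/\Gamma$, we have $1\le\max f\le C\Gamma^{n-1}$. Here and below $C$ depends only on $n$ and $p_0$. We shall estimate the finite quantity
\[
T=q\int|\nabla\log\rho|\,d\nu .
\]

For almost every $v$, the function $u\mapsto\rho(u)\,u\cdot v$ attains its maximum $h_K(v)$ at $u_K(v)$. Because $\nu$ is absolutely continuous, $\rho$ is differentiable at $u_K(v)$ for almost every $v$. Therefore
\[
|\nabla\log\rho|(u_K(v))\le\frac1{u_K(v)\cdot v}=\frac{|x_K(v)|}{h_K(v)} .
\]
Lemma \ref{gradient}, with $\Lambda=R_K^q\max f$, now gives
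\begin{equation}\label{T1}
T\le C(q\log R_K+\log\Gamma).
\end{equation}

Next, $\|w\|_1+\|\nabla w\|_1\le\Gamma+T$, where the norms refer to $\lambda$. Jensen's inequality and the Sobolev embedding $W^{1,1}(\sn)\subset L^{(n-1)/(n-2)}(\sn)$ yield
\[
\int\log w\,d\nu\le(n-1)\log\|w\|_{\frac{n-1}{n-2}}\le C\log(\Gamma+T).
\]
Since $h_K\le\rho(u_K)$ on $\sn$ and $\log(1/f)\le g$, it follows that
\[
q\int\log h_K\,d\lambda\le q\int\log\rho\,d\nu\le C\log(\Gamma+T)+\int g\,d\nu .
\]
Insert this into \eqref{R}, and then into \eqref{T1}. We get $T\le C(\log\Gamma+\log(1+T)+\int g\,d\nu)$. The term $\log(1+T)$ can be absorbed. So for some $C_0=C_0(n,p_0)$,
\begin{equation}\label{T2}
T\le C_0\Big(\log\Gamma+\int g\,d\nu\Big).
\end{equation}

Apply the divergence theorem to the bounded field $w\nabla d$ outside a small cap around $\xi$. As the cap shrinks, the boundary term tends to $0$, because $n\ge3$. Hence
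\[
\int\big(\Delta d-\nabla d\cdot\nabla g+q\,\nabla d\cdot\nabla\log\rho\big)\,d\nu=0 .
\]
By \eqref{d} and \eqref{T2}, this implies
\begin{equation}\label{intQ}
\int Q\,d\nu\le C_0\log\Gamma+n .
\end{equation}

Finally, $u_K(v)\cdot v>0$. So if $v$ is within angle $\pi/6$ of $\xi$, then $u_K(v)$ is within angle $2\pi/3$ of $\xi$. Thus $\nu\{d\le\sqrt3\}\ge c$ for some $c=c(n)>0$. If the infimum in \eqref{nec} is positive, then $\int Q\,d\nu$ is at least $c$ times this infimum minus $\sup Q_-$. Now \eqref{nec} follows from \eqref{intQ}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nonexist}]
Fix an integer $m\ge3(C_0+1)$. For large $A$, put
\begin{equation}\label{example}
\ell=\sqrt{d^2+A^{-4}},\qquad \ell_0=\sqrt{4+A^{-4}},\qquad g_0=A(\ell_0-\ell)^m,\qquad f=e^{-g_0}.
\end{equation}
Since $d^2=2-2u\cdot\xi$, the function $f$ is real analytic. We show that $fe^\phi$ violates \eqref{nec} whenever $\phi\in C^1(\sn)$ satisfies $|\phi|\le1$ and $|\nabla\phi|\le1$.

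For this density, $g\le g_0+2$ and $\nabla g=\nabla g_0-\nabla\phi$. Also $0\le\ell_0-\ell\le2-d\le2|\nabla d|^2$. Hence $g_0\le2^mA$ and $\|\nabla g\|_\infty\le m2^mA+1$. Moreover,
\[
-\nabla d\cdot\nabla g_0=mA(\ell_0-\ell)^{m-1}\frac d\ell\,|\nabla d|^2\ge\frac m2\cdot\frac d\ell\,g_0\geq0 .
\]
If $d\ge A^{-2}$, then $d/\ell\ge1/\sqrt2$, and so $-\nabla d\cdot\nabla g_0\ge(C_0+1)g_0$. If $d<A^{-2}$ and $A\ge2^m(C_0+1)$, then $1/d\ge A^2\ge(C_0+1)g_0$. In both cases,
\[
Q\ge g_0-2C_0-1 .
\]
In particular $\sup Q_-\le2C_0+1$, so the right side of \eqref{nec} is $O(\log A)$. For $d\le\sqrt3$ and $A\ge2$, we have $\ell_0-\ell\ge1/4$. So the left side is at least $4^{-m}A-2C_0-1$. Thus \eqref{nec} fails for large $A$.
\end{proof}

\subsection{A heavy line in the plane}

\begin{proof}[Proof of Theorem \ref{plane}]
Here $0<q\le1$. For a small $\phi_0\in(0,1/4)$, let $m(\phi)=(\phi/\phi_0)^{1-\tau}$ on $[0,\phi_0]$. Let $\mu$ consist of an atom of mass $4\pi$ at $-e_2$, together with the images of $dm$ under the two maps $\phi\mapsto(\pm\cos\phi,\sin\phi)$. The hemisphere condition holds. The only antipodal pair in $\supt\mu$ is $\pm e_1$. So $L=\mathbb Re_1$ is the only heavy line, and its $\eps$-neighborhood has measure $O(\eps^{1-\tau})$.

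Suppose $dJ(K,\cdot)=\rho_K^q\,d\mu$. In the plane, $J(K,\cdot)$ measures the turning of the tangent, so $\partial K$ is straight over each gap of $\supt\mu$. In particular, the lower half of $\partial K$ consists of two segments, joining a point $-re_2$ to points $se_1$ and $-\tilde se_1$. Put $\alpha=\arctan(r/s)$ and $\tilde\alpha=\arctan(r/\tilde s)$. Then $\alpha+\tilde\alpha=4\pi r^q$. After a reflection we may assume $\alpha\ge\tilde\alpha$. Hence
\begin{equation}\label{apex}
\alpha\le4\pi r^q\le2\alpha,\qquad s^q\le\Big(\frac r\alpha\Big)^q\le\frac{\alpha^{1-q}}{2\pi}\le\frac14 .
\end{equation}

For $0\le\phi\le\phi_0$, write $\rho(\phi)=\rho_K(\cos\phi,\sin\phi)$. The counterclockwise tangent at the corresponding boundary point makes the angle
\[
\theta(\phi)=\alpha+\int_0^\phi\rho^q\,dm
\]
with $e_1$. Put $\psi=\theta-\phi\in(0,\pi)$ and $H=\rho\sin\psi$. These functions are absolutely continuous, and
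\begin{equation}\label{ode}
(\log\rho)'=\cot\psi,\qquad \psi'\ge-1,\qquad (\log H)'=\theta'\cot\psi=\frac{m'}q(\rho^q)' .
\end{equation}

The boundary continues as a segment from polar angle $\phi_0$ to polar angle $\pi-\phi_0$. Therefore $\theta(\phi_0)>\pi-\phi_0$, and $\int\rho^q\,dm>\pi/2-\phi_0>1$. So $\rho>1$ somewhere. By \eqref{apex}, $\rho(0)=s<1/2$. Let $b$ be the first angle at which $\rho=1/2$.

If $\psi\ge\pi/4$ somewhere on $[0,b]$, then $\psi\ge1/2$ on $[b,\phi_0]$. This would give $\rho\le\frac12\exp(\phi_0\cot\frac12)<1$ on $[b,\phi_0]$, which is impossible. Thus $\psi<\pi/4$ on $[0,b]$. On this interval $\rho$ and $H$ are increasing and at most $1/2$.

We claim that, with $c=c(q)>0$,
\begin{equation}\label{H}
H(a)\ge c\,a^{2+1/q}\qquad(0<a\le b).
\end{equation}
If $a\le4\alpha$, this follows from \eqref{apex} and $H(a)\ge H(0)=r\cos\alpha\geq r/\sqrt2$. If $a>4\alpha$, then $\rho(a/2)^q\ge\theta(a/2)-\alpha>a/4$. Consequently
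\[
\int_{a/2}^a\cot\psi\,d\phi=\log\frac{\rho(a)}{\rho(a/2)}\le\frac1q\log\frac4a\le\frac4{qa}.
\]
So $\cot\psi\le8/(qa^2)$ at some point of $[a/2,a]$. At that point $H\ge(a/4)^{1/q}qa^2/12$, which proves \eqref{H}.

Since $m'$ is decreasing, \eqref{ode} and \eqref{H} give, for $0<a\le b$,
\[
\rho(a)^q-\rho(a/2)^q\le\frac q{m'(a)}\log\frac{H(a)}{H(a/2)}\le C\phi_0^{1-\tau}a^\tau\log\frac1a .
\]
Sum this over $a=2^{-i}b$, $i\ge0$. Using \eqref{apex}, we obtain
\[
\frac14\le2^{-q}-s^q\le C'\phi_0^{1-\tau},
\]
where $C'$ depends only on $q$ and $\tau$. This is false when $\phi_0$ is small enough.
\end{proof}

\end{document}
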